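\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\type}{\mathrm{type}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Unification in Varieties of Ockham Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Bova--Cabrer classification of unification problems from De Morgan and Kleene algebras to Ockham algebras, and to problems with constants. In every locally finite variety of Ockham algebras, a solvable problem is either nullary or has a complete set of unifiers in a computable number of variables. The type is decidable in a class that includes all Berman varieties and all varieties whose negation has finite order. We also determine the type of every variety of Ockham algebras, and show that with four negations the type of a problem can be undecidable.
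\end{abstract}

\section{Introduction}

An \emph{Ockham algebra} is a bounded distributive lattice with a dual endomorphism $f$, that is, a negation that exchanges $0$ with $1$ and meets with joins \cite{B77,U79}. For $p\geq1$ and $q\geq0$, let $\OO_{p,q}$ be the variety in which $f^{p+q}(x)$ equals $f^q(x)$, if $p$ is even, or is the complement of $f^q(x)$, if $p$ is odd. Those with $p$ even are the \emph{Berman varieties}. Boolean algebras form $\OO_{1,0}$ and De Morgan algebras form $\OO_{2,0}$, while Kleene, Stone and MS-algebras form subvarieties of $\OO_{2,1}$. Every locally finite variety of Ockham algebras lies in some $\OO_{p,q}$.

A unification problem over a variety is a finite system of equations to be solved in free algebras. A solvable problem is unitary, finitary, or infinitary if it has a minimal complete set of solutions with one, finitely many (more than one), or infinitely many members. If it has no such set, it is nullary. Ghilardi \cite{G97} found a nullary problem over distributive lattices. Bova and Cabrer \cite{BC14} gave a decidable classification of all problems without constants over bounded distributive lattices, Kleene algebras and De Morgan algebras; none is infinitary. Cabrer \cite{C16} classified the problems over the varieties of pseudocomplemented distributive lattices, which include Stone algebras. We know of no such classification for Ockham varieties beyond these and Boolean algebras.

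In this paper the equations may have coefficients in any finite algebra of the variety, which covers unification with free constants. We prove the following.
\begin{enumerate}
\item In \emph{every} locally finite variety of Ockham algebras, no problem is infinitary, and a solvable problem that is not nullary has a complete set of unifiers in a computable number of variables (Theorem~\ref{th:bound}).
\item The type of a problem is decidable in every $\OO_{p,q}$, and in every subvariety of $\OO_{p,q}$ when $q=0$, $p$ is odd, or $p$ is a power of $2$ (Theorem~\ref{th:main}). De Morgan and Kleene algebras fall under $p=2$, $q=0$.
\item For problems without constants, a nontrivial variety of Ockham algebras, locally finite or not, is unitary if an odd power of $f$ is complementation, and nullary otherwise (Theorem~\ref{th:var}).
\item There is a finitely generated variety of distributive lattices with four dual endomorphisms that has infinitary problems, and in which the type of a problem is undecidable (Theorem~\ref{th:undec}).
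\end{enumerate}
For the locally finite varieties not covered by the second result, we prove only that nullarity is semidecidable. The first and last results may be compared with two earlier ones on the type of a whole theory: no locally tabular intermediate logic is infinitary \cite{DKW22}, and the type of an equational theory given as input is undecidable \cite{N91}.

The key tool is the amalgamation of many unifiers along a hypergraph without short cycles. If the hypergraph has large chromatic number, the amalgam can factor through a fixed unifier only if points with the same local behaviour have common bounds. This use of hypergraphs is borrowed from the sparse incomparability lemma \cite{NR89,FV98}. The device of defining a map by joins on one half of a space and by meets on the other is taken from the description of projective De Morgan algebras in \cite{BC14}.

Section~\ref{sect:prel} recalls duality and unification theory. Section~\ref{sect:amalg} proves two amalgamation lemmas, and Section~\ref{sect:class} derives the four results.

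\section{Preliminaries}\label{sect:prel}

We write $\leq_i$ for $\leq$ if $i$ is even and for $\geq$ if $i$ is odd. Similarly, $\leq^-$ is $\leq$ and $\leq^+$ is $\geq$. Until Section~\ref{sect:var}, $\V$ is a locally finite variety of Ockham algebras, and $N\geq2$ is an even number such that $\V$ satisfies $f^{2N}(x)=f^N(x)$.

\subsection{Finite Duality}

A finite \emph{Ockham space} is a finite poset $X$ with an order-reversing map $g\colon X\to X$. Morphisms are monotone maps commuting with $g$. The upsets of $X$ form an Ockham algebra with $f(U)=X\setminus g^{-1}(U)$, and this gives a dual equivalence with finite Ockham algebras \cite{U79}. The algebra lies in $\OO_{p,q}$ iff $g^{p+q}=g^q$. If it lies in $\V$, we call $X$ a \emph{$\V$-space}.

Subspaces (subsets closed under $g$) and morphic images of $\V$-spaces are $\V$-spaces. The \emph{orbit} of $x$ is the subspace $\{g^ix\mid i\geq0\}$. Since $X$ is an image of the disjoint union of its orbits, it is a $\V$-space iff all its orbits are. For algorithmic purposes, $\V$ is given by the finite list of its orbits.

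In a $\V$-space, $\bar x=g^Nx$ lies on a cycle of $g$ whose length divides $N$. We say that $x$ is \emph{over} this cycle, and call $x$ \emph{even} or \emph{odd} according to its length. A point on no cycle is a \emph{tail point}.

\begin{lemma}\label{lem:sign}
Let $X$ be a $\V$-space.
\begin{enumerate}
\item[$(i)$] If $x\leq y$ are odd, then $\bar x=\bar y$.
\item[$(ii)$] There is a monotone \emph{sign map} $\pi\colon X\to\{-<0<+\}$ that vanishes exactly on the odd cycles and satisfies $\pi(gx)=-\pi(x)$ whenever $\pi(gx)\neq0$. The negative even points form a downset, and the positive even points form an upset.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a strictly increasing $\rho\colon X\to\mathbb R$ whose values are linearly independent over $\mathbb Q$. Put
\[
\sigma(x)=\sum_{i<N}(-1)^i\rho(g^i\bar x),\qquad \sigma_i(x)=(-1)^i\bigl(\rho(g^ix)-\rho(g^i\bar x)\bigr).
\]
Then $\sigma(x)=0$ iff $x$ is odd. If $x\leq y$ then $\sigma(x)\leq\sigma(y)$, with equality only if $\bar x=\bar y$. This gives $(i)$. Let $\pi(x)$ be the sign of the first nonzero entry of $(\sigma(x),\sigma_{N-1}(x),\dots,\sigma_0(x))$, or $0$ if there is none. Each $\sigma_i$ is monotone on points with the same $\bar x$. Also $\sigma(gx)=-\sigma(x)$, $\sigma_i(gx)=-\sigma_{i+1}(x)$ and $\sigma_N=0$. This gives $(ii)$.
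\end{proof}

\subsection{Projective Algebras}

Fix a finite algebra $\mathbf C\in\V$ of coefficients, with dual $C$. Elementary unification is the case $\mathbf C=\mathbf 2$, and unification with constants is the case where $\mathbf C$ is free. From now on a \emph{space} is a $\V$-space $X$ with a morphism $c\colon X\to C$, and morphisms commute with $c$.

Let $L$ be a finite lattice. On sequences $z=(c(z),z_0,z_1,\dots)\in C\times L^\omega$, put $gz=(gc(z),z_1,z_2,\dots)$, and let $z\leq z'$ iff $c(z)\leq c(z')$ and $z_i\leq_iz'_i$ for all $i$. Let $F(L)$ consist of the sequences whose orbit is a $\V$-space. It is finite, since $z_{i+N}=z_i$ for $i\geq N$. We call the $z_i$ the \emph{coordinates} of $z$. The following is the usual description of free Ockham algebras (see \cite{Go81}), with coefficients added.

\begin{proposition}\label{prop:free}
The morphisms $X\to F(L)$ are the maps
\[
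\hat\varphi(x)=(c(x),\varphi(x),\varphi(gx),\varphi(g^2x),\dots)
\]
with $\varphi\colon X\to L$ monotone. The space $F(2^n)$ is dual to the polynomial algebra $\mathbf C[y_1,\dots,y_n]$ in $\V$. Every space $X$ embeds in $F(2^X)$, and every morphism from a subspace of $X$ to $F(L)$ extends to $X$.
\end{proposition}
\begin{proof}
A morphism is determined by its coordinate $0$, and $\hat\varphi$ lands in $F(L)$ because images of $\V$-spaces are $\V$-spaces. Monotone maps to $2^n$ are $n$-tuples of upsets, so $F(2^n)$ has the required universal property. For the embedding, let $\varphi(x)$ be the downset of $x$. A partial monotone map $\varphi$ extends by $y\mapsto\bigvee\{\varphi(x)\mid x\leq y\}$.
\end{proof}

We call the retracts of the spaces $F(L)$ \emph{injective}. They have the same extension property, and each is a retract of some $F(2^n)$. They are dual to the finite algebras that are projective over $\mathbf C$.

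\subsection{Unification Theory}

A system of equations with coefficients presents a finite algebra over $\mathbf C$. As usual, substitutions are compared on the variables of the system. In dual form, the algebraic approach of Ghilardi \cite{G97} gives:
\begin{description}
\item[Problem] $\textsc{Unif}(\V,\mathbf C)$.
\item[Instance] A space $S$.
\item[Solution] A morphism $u\colon X\to S$ with $X$ injective, called a \emph{unifier}.
\end{description}
We write $u\leq u'$ if $u$ factors through $u'$. A set of unifiers is \emph{complete} if every unifier is below one of its members. A complete antichain is a \emph{$\mu$-set}. For solvable $S$, $\type(S)$ is $1$, $\omega$, or $\infty$ if a $\mu$-set has one element, finitely many but more than one, or infinitely many. It is $0$ if there is no $\mu$-set.

Fix $S$. Given a morphism $X\to S$, we call the image of $x$ its \emph{label}. The label determines $c(x)$, and a point between two points with equal labels has that label too. A \emph{lift} is a morphism that preserves labels. A labelled space $X$ is \emph{extendable} if it has a lift into the domain of a unifier. Equivalently, its labelling extends to a morphism $F(2^X)\to S$, so extendability is decidable.

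A unifier with domain $F(2^n)$, $n\geq1$, is a \emph{Boolean unifier in $n$ variables}. Every unifier is equivalent to a Boolean one. A Boolean unifier on $F(L)$ restricts to $F(L')$ for every Boolean subalgebra $L'\subseteq L$. Its restriction to $F(\{0,1\})$ is its \emph{diagonal}. Let $\Delta$ be the finite set of diagonals, and let $U_\delta$ be the class of Boolean unifiers with diagonal $\delta$. A \emph{$\delta$-unifier} is any unifier each of whose labels occurs in some member of $U_\delta$.

Below, \emph{bounded} means bounded by a computable function of $N$, $|C|$, $|S|$, and any further parameters indicated.

\section{Amalgamation of Unifiers}\label{sect:amalg}

\subsection{Profiles and Sparse Hypergraphs}

\begin{definition}[Profiles]
Let $w\colon F(L)\to S$ be a Boolean unifier and let $x\in F(L)$. Let $L_x$ be the Boolean subalgebra generated by the coordinates of $x$. The \emph{profile} of $x$ is the isomorphism type of $(L_x,x,w|_{F(L_x)})$.

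The \emph{trace} of $z\in F(L)$ on a subalgebra $B$ consists of the profile of $z$ and the sets $\{(a,i)\in B\times\omega\mid a\leq z_i\}$ and $\{(a,i)\in B\times\omega\mid a\geq z_i\}$. Given a subalgebra $H$, let $L_{H,x}$ be generated by $H\cup L_x$. Points $x,x'$ have the same \emph{$H$-profile} if they have the same profile and there is an isomorphism $L_{H,x}\to L_{H,x'}$ that fixes $H$, sends each $x_i$ to $x'_i$, and maps the set of all traces on $L_{H,x}$ onto the set of all traces on $L_{H,x'}$.
\end{definition}

\begin{remark}\label{rem:small}
The number of profiles is bounded, and the number of $H$-profiles is bounded in terms of $|H|$. Restriction to a subalgebra does not change profiles. Any $k$ points lie in some $F(L')$ in which they keep their $H$-profiles, with $L'\supseteq H$ of size bounded in terms of $k$ and $|H|$. Indeed, it suffices to add the coordinates of one point $z$ for each trace.
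\end{remark}

Amalgamation will preserve profiles only in the following weak sense. Fix $\delta\in\Delta$. A point $x$ of a labelled space $X$ \emph{imitates} the profile $t$ if its labelled orbit is isomorphic to that of $t$, generator to generator, and the following holds. For every $z\in X$, the domain of some member of $U_\delta$ contains a point $x'$ of profile $t$ and a point $z'$ with the label of $z$ such that, for all $i,j$,
\begin{equation}\label{eq:imit}
g^ix\leq g^jz\ \Rightarrow\ x'_i\leq z'_j,\qquad g^ix\geq g^jz\ \Rightarrow\ x'_i\geq z'_j.
\end{equation}
In a member of $U_\delta$, every point imitates its own profile.

Our hypergraphs are finite, have at least one edge and no isolated vertices, and may have empty or repeated edges. A hypergraph is \emph{sparse} if its vertex--edge incidence graph has no cycle of length less than $10$. By a theorem of Erd\H{o}s and Hajnal \cite{EH66}, for all $r\geq2$ and $k$ there is a sparse $r$-uniform hypergraph every $k$-colouring of which has a monochromatic edge.

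\begin{lemma}\label{lem:colour}
Let $\Sigma_1,\dots,\Sigma_l$ be disjoint finite sets whose elements are assigned sorts, and let $k\geq1$. There is a sparse hypergraph with sorted vertices, each edge of which is given as a sort-preserving copy of some $\Sigma_i$, with the following property. For every $k$-colouring there are edges $e_1,\dots,e_l$, copies of $\Sigma_1,\dots,\Sigma_l$, on whose union the colour of a vertex depends only on its sort.
\end{lemma}
\begin{proof}
Let $\Sigma=\bigcup\Sigma_i$ have $s$ sorts. We may assume $|\Sigma|\geq2$. Take a sparse $|\Sigma|$-uniform hypergraph as above for $k^s$ colours, and a bijection $\beta_E\colon\Sigma\to E$ for each edge $E$. The new edges are $\{(\beta_E(x),\mathrm{sort}(x))\mid x\in\Sigma_i\}$, one for each $E$ and $i$. The projection of incidence graphs is locally injective, so the new hypergraph is sparse. Given a colouring, extend it to all pairs $(v,\tau)$ of an old vertex and a sort. Colour $v$ by the tuple of colours of these pairs, and take a monochromatic $E$.
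\end{proof}

To a sparse hypergraph we attach a poset $\Lambda$. Its elements are $\bot$, $\top$, the edges $e$, and two elements $v^-,v^+$ for each vertex $v$. The bounds are $\bot$ and $\top$, and the order is generated by $v^-<e<v^+$ for $v\in e$. Let $g$ fix the edges and exchange $\bot$ with $\top$ and $v^-$ with $v^+$. An edge \emph{carries} the elements comparable with it. Every chain is carried by an edge.

The poset $\Lambda$ is a lattice. If $v\neq v'$ lie in $e$, then $v^-\vee v'^-=e$, since a second common edge, or a common neighbour outside $e$, would close a cycle of length at most $6$. Any other incomparable pair has at most one upper bound besides $\top$, since two would give distinct paths of length at most $4$ with the same ends.

\subsection{Disjoint Amalgams}

Let $K=\{-<+\}$, with $g$ exchanging the two points. Let $t$ be the profile of $x$ and let $\varepsilon\in K$. We call $(t,\varepsilon)$ an \emph{anchor} if the orbit $A(t,\varepsilon)$ of $(x,\varepsilon)$ in the cartesian product $F(L_x)\times K$ is a $\V$-space. Its points take their labels and coordinates from the first factor and their signs from the second. There are two cases in which $(t,\varepsilon)$ is certainly an anchor:
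\begin{itemize}
\item $x$ is even and $\varepsilon=\pi(x)$, for then $A(t,\varepsilon)$ is a copy of the orbit of $x$;
\item $\V$ is a Berman variety, for then the product satisfies $g^{p+q}=g^q$.
\end{itemize}

\begin{lemma}\label{lem:outer}
Take a sparse hypergraph, with a $\delta$-unifier $u_e\colon X_e\to S$ for each edge, an anchor $(t_v,\varepsilon_v)$ for each vertex, and a point $x_{v,e}\in X_e$ imitating $t_v$ whenever $v\in e$. Then there is a unifier $u\colon Y\to S$ with lifts $j_e\colon X_e\to Y$ and $A(t_v,\varepsilon_v)\to Y$ such that the image $a_v$ of the generator satisfies $a_v\leq^{\varepsilon_v}j_e(x_{v,e})$ whenever $v\in e$.
\end{lemma}
\begin{proof}
Put $A_v=A(t_v,\varepsilon_v)$. Let $W$ be the disjoint union of all $X_e$ and $A_v$. For $v\in e$, place each negative point of $A_v$ below the corresponding point $g^ix_{v,e}$, and each positive point above it. Define $\ell\colon W\to\Lambda$ by sending $X_e$ to $e$ and the points of $A_v$ to $v^-$ or $v^+$ according to sign. The new relations strictly increase $\ell$, so they generate a partial order. Thus $W$ is a labelled space, and $\ell$ is monotone and commutes with $g$.

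The natural map $X_e\cup\bigcup_{v\in e}A_v\to X_e$ is monotone for the order induced by $W$. Indeed, a chain that leaves this set and returns must run from $A_v$ through another $X_{e'}$ back to the same $A_v$, and the orbits of $x_{v,e}$ and $x_{v,e'}$ are isomorphic. Embed $W$ in an injective space $Y$, and extend this map to a morphism $r_e\colon Y\to X_e$.

\medskip
\emph{Claim 1: $\ell$ extends to a monotone map $Y\to\Lambda$ commuting with $g$.}

Put $\mu(y)=\bigvee\{\ell(x)\mid x\in W,\ x\leq\bar y\}$ and $\mu'(y)=g\mu(gy)$. Both maps are monotone. As $\mu(y)\leq\mu(g^2y)\leq\dots\leq\mu(g^Ny)=\mu(y)$, both are invariant under $g^2$. If $x\leq\bar y$ and $x'\leq g\bar y$, then $x\leq g^{N-1}x'$, and so $\mu\leq\mu'$.

Choose a sign map on $Y$. Let $\ell(y)=\mu(y)$ if $\bar y$ is negative, and $\ell(y)=\mu'(y)$ if $\bar y$ is positive. If $y$ is odd, then $\mu(gy)=\mu(y)\leq g\mu(y)$, so some edge lies between $\mu(y)$ and $\mu'(y)$. Let $\ell(y)$ be such an edge, chosen as a function of $\mu(y)$. The claim follows from Lemma~\ref{lem:sign}.

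\medskip
We define $u$ as a morphism on each of three kinds of subspaces.
\begin{itemize}
\item On $\ell^{-1}(e)$, let $u=u_er_e$.
\item On $\ell^{-1}\{\bot,\top\}$, let $u=\delta\hat\psi$, where $\psi$ is $0$ on $\ell^{-1}(\bot)$ and $1$ on $\ell^{-1}(\top)$.
\item On $\ell^{-1}\{v^-,v^+\}$, let $u=w_v\hat\psi_v$, where $w_v$ is the unifier in the profile $t_v$ and
\[
\psi_v(y)=\begin{cases}
\bigvee\{a_0\mid a\in A_v\text{ negative},\ a\leq y\},&\text{if }\ell(y)=v^-;\\
\bigwedge\{a_0\mid a\in A_v\text{ positive},\ a\geq y\},&\text{if }\ell(y)=v^+.
\end{cases}
\]
\end{itemize}
Applying $r_e$ with $e\ni v$ shows that $a\mapsto a_0$ is monotone on $A_v$ for the order of $Y$. Hence $\psi_v$ is monotone and $u$ extends the labelling of $W$.

\medskip
\emph{Claim 2: if $\ell(y)\leq e$ then $u(y)\leq u_er_e(y)$, and dually.}

Let $z=r_e(y)$. If $\ell(y)=\bot$, take a point $z'$ with the label of $z$ in a member of $U_\delta$. Then $\hat\psi(y)\leq z'$. If $\ell(y)=v^-$, take $x',z'$ as in \eqref{eq:imit} for $x_{v,e}$ and $z$, and regard $\hat\psi_v(y)$ as a point of $F(L_{x'})$. Applying $r_e$ and \eqref{eq:imit} to each term of the joins and meets gives $\hat\psi_v(y)\leq z'$. Comparing labels proves the claim.

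\medskip
It remains to show $u(y)\leq u(y')$ when $y\leq y'$ and $\ell(y)<\ell(y')$. If $\ell(y)\leq e\leq\ell(y')$ for some $e$, use Claim~2. Otherwise, up to duality, $\ell(y)=\bot$ and $\ell(y')=v^-$. Then $\hat\psi(y)\leq\hat\psi_v(y')$, and $w_v$ has diagonal $\delta$.
\end{proof}

\subsection{Amalgams over an Odd Cycle}

An odd point need not have an anchor. A copy of its own orbit can serve as a bound instead, but by Lemma~\ref{lem:sign}$(i)$ the copies must then share a cycle.

Let $w\colon F(L)\to S$ belong to $U_\delta$. Let $X$ be a subspace of $F(L)$, $O$ an odd cycle in $X$, and $H\subseteq L$ a subalgebra containing the coordinates of $O$. A \emph{signed tail} is a pair $(x,\varepsilon)$, where $x\in X$ is a tail point over $O$, $\varepsilon\in K$, and $g^ix\mapsto(-1)^i\varepsilon$ is monotone on the tail points of the orbit of $x$. Its \emph{sort} consists of $\varepsilon$ and the $H$-profile of $x$. For example, $(x,\pi(x))$ is a signed tail.

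\begin{lemma}\label{lem:inner}
Assume that $|O|=1$, or that $H$ contains the coordinates of all even points of $X$. Take a sparse hypergraph with a signed tail $(x_{v,e},\varepsilon_v)$ whenever $v\in e$, whose sort depends only on $v$. Then there is a $\delta$-unifier $G\to S$ with:
\begin{enumerate}
\item[$(i)$] lifts $j_e\colon X\to G$, equal on $O$, such that each $j_e(x)$ imitates the profile of $x$;
\item[$(ii)$] for each $v$, a lift of the orbit of $x_{v,e}$, equal to $j_e$ on $O$, whose value $a_v$ at $x_{v,e}$ is independent of $e\ni v$ and satisfies $a_v\leq^{\varepsilon_v}j_e(x_{v,e})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L_\bot=L_\top=H$ and $L_e=L$. Let $L_{v^-}=L_{v^+}=L_v$ be a common copy of the isomorphic algebras $L_{H,x_{v,e}}$, $e\ni v$. If $e$ carries $\lambda$, there is a natural embedding $\iota_e\colon L_\lambda\to L$. Order
\[
\LL=\{(\lambda,a)\mid\lambda\in\Lambda,\ a\in L_\lambda\}
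\]
by $(\lambda,a)\leq(\lambda',a')$ iff $\lambda\leq\lambda'$ and $\iota_ea\leq\iota_ea'$ for an edge $e$ carrying both. If there are several such edges, the comparison takes place in $H$ or in a single $L_v$, so the choice is immaterial. We write $\iota_e(\lambda,a)$ for $\iota_ea$.

The poset $\LL$ is a lattice, and its projection to $\Lambda$ preserves joins and meets. Indeed, let $\nu=\lambda\vee\lambda'$, and let $b\in L_\nu$ be least with $(\nu,b)\geq(\lambda,a),(\lambda',a')$. This is the join, because either $L_\nu$ contains $L_\lambda$ and $L_{\lambda'}$, or it contains $L_{\nu'}$ for all $\nu'\geq\nu$. Meets are dual.

Let $Y=F(\LL\times\LL\times H)$ and write $y_0=(\xi(y),\eta(y),\zeta(y))$. Let $I(y)$ be the pair of $\Lambda$-components of $\xi(y)$ and $\eta(y)$. We view a pair $\lambda\leq\lambda'$ as the interval $[\lambda,\lambda']$, order intervals by their endpoints, and put $g[\lambda,\lambda']=[g\lambda',g\lambda]$. Let $G$ be the largest subspace of $Y$ on which $I(y)$ is an interval and
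\begin{equation}\label{eq:nest}
I(y)\subseteq gI(gy).
\end{equation}

\emph{Claim 1: $G$ is a retract of $Y$.}

For $y\in Y$, $x\in G$ and $i\geq0$, call $g^iI(x)$ a \emph{lower interval} of $y$ if $x\leq_ig^iy$, and an \emph{upper interval} if $g^iy\leq_ix$. Let $J=g^iI(x)$ be lower and $J'=g^jI(x')$ upper. By \eqref{eq:nest},
\[
J\leq g^iI(g^{i-j}x')\supseteq J'\ \text{ if }i\geq j,\qquad
J\subseteq g^jI(g^{j-i}x)\leq J'\ \text{ if }i\leq j.
\]
In both cases $\min J\leq\max J'$. Let $\kappa(y)$ be the join of the minima of the lower intervals, and $\kappa'(y)$ the meet of the maxima of the upper intervals. Then $I^*(y)=[\kappa(y),\kappa'(y)]$ is an interval, monotone in $y$. It satisfies \eqref{eq:nest}, because $g$ takes upper and lower intervals of $gy$ to lower and upper intervals of $y$. For $y\in G$, a lower interval satisfies $J\leq g^iI(g^iy)\supseteq I(y)$, and dually, so $I^*(y)=I(y)$. Put
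\begin{align*}
\xi^*(y)&=(\kappa(y),0)\vee\textstyle\bigvee\{\xi(x)\mid x\in G,\ x\leq y\},\\
\eta^*(y)&=(\kappa'(y),1)\wedge\textstyle\bigwedge\{\eta(x)\mid x\in G,\ x\geq y\}.
\end{align*}
These maps are monotone, have $\Lambda$-components $\kappa,\kappa'$, and agree with $\xi,\eta$ on $G$. So $(\xi^*,\eta^*,\zeta)$ induces a retraction onto $G$.

\medskip
Let $y\in G$. By \eqref{eq:nest}, the endpoints of the intervals $g^iI(g^iy)$ form a chain. Hence some edge $e$ carries the endpoints of all $I(g^iy)$; we say that $e$ carries $y$. The map $\psi=\iota_e\xi\vee\iota_e\eta\vee\zeta$ is monotone on the orbit of $y$. Put $y^e=\hat\psi(y)\in F(L)$.

\medskip
\emph{Claim 2: if $e$ carries $y$ and $e'$ carries $y'$, there are $z,z'\in F(L)$, with the profiles of $y^e$ and $(y')^{e'}$, such that $g^iy\leq g^jy'$ implies $z_i\leq z'_j$, and likewise for $\geq$.}

Consider a comparison $(\lambda,a)\leq(\lambda',a')$, where $e$ carries $\lambda$ and $e'$ carries $\lambda'$. Comparisons in the other direction are treated in the same way.

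Suppose first that $e=e'$, or that no edge meets both $e$ and $e'$. If $e\neq e'$, one of $\lambda,\lambda'$ is then $\bot$ or $\top$. In either case $\iota_ea\leq\iota_{e'}a'$, and we take $z=y^e$ and $z'=(y')^{e'}$.

Otherwise, sparseness leaves two cases. If $e\cap e'=\{v\}$, put $v'=v$ and $d=e'$. If $e\cap e'=\emptyset$, a unique edge $d$ meets both, in unique vertices $v\in e$ and $v'\in e'$. In both cases there are $b\in L_v$ and $b'\in L_{v'}$ with
\begin{equation}\label{eq:pass}
\iota_ea\leq\iota_eb,\qquad\iota_db\leq\iota_db',\qquad\iota_{e'}b'\leq\iota_{e'}a'.
\end{equation}
Indeed, if both edges carry $\lambda$, take $b=b'=a$, and if both carry $\lambda'$, take $b=b'=a'$. By sparseness the only other possibility is $\lambda\in\{v^-,v^+\}$ and $\lambda'\in\{v'^-,v'^+\}$, and then we take $b=a$ and $b'=a'$.

Inequalities of the form \eqref{eq:pass} are preserved by joins. So when $g^iy\leq g^jy'$, they hold with coordinate $i$ of $y^e$ and coordinate $j$ of $(y')^{e'}$ in place of $\iota_ea$ and $\iota_{e'}a'$. By equality of $H$-profiles, there is $z$ whose trace on $\iota_dL_v$ corresponds to that of $y^e$ on $\iota_eL_v$. Choose $z'$ in the same way for $(y')^{e'}$ and $v'$. Then $z_i\leq\iota_db\leq\iota_db'\leq z'_j$, which proves the claim.

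\medskip
Give $y\in G$ the label $w(y^e)$. By Claim~2, this is independent of $e$ and monotone, and it clearly commutes with $g$. By Claim~1, we have a $\delta$-unifier.

We now define the lifts. If $O=\{o\}$, put $b(x)=o_0$ for all $x\in X$. Otherwise define $b$ on odd points only, by $b(x)=\bar x_0$ over $O$ and $b(x)=0$ elsewhere. By Lemma~\ref{lem:sign}$(i)$, $b$ agrees on comparable points of its domain. On that domain put
\begin{align*}
\xi^\lambda(x)&=\begin{cases}(\bot,0),&\text{if $x$ is below a point of $O$;}\\(\lambda,x_0\wedge\neg b(x)),&\text{otherwise;}\end{cases}\\
\eta^\lambda(x)&=\begin{cases}(\top,b(x)),&\text{if $x$ is above a point of $O$;}\\(\lambda,x_0\wedge b(x)),&\text{otherwise.}\end{cases}
\end{align*}
In all cases the second components equal $x_0\wedge\neg b(x)$ and $x_0\wedge b(x)$. Any remaining point $x$ is even and has $x_0\in H$. For it, let $\xi^\lambda(x)=\eta^\lambda(x)$ be $(\bot,0)$ if $x$ is negative and $(\top,x_0)$ if $x$ is positive. Finally, let $\zeta'(x)$ be the greatest element of $H$ below $x_0$.

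The map $(\xi^e,\eta^e,\zeta')$ is monotone, by the property of $b$ and Lemma~\ref{lem:sign}$(ii)$. It satisfies \eqref{eq:nest}, since $g$ takes points below $O$ to points above $O$ and vice versa. Thus it induces $j_e\colon X\to G$, and $j_e(x)^e=x$. So $j_e$ is a lift and restricts to an isomorphism on each orbit. Claim~2 now gives $(i)$.

For $(ii)$, use the same formulas on the orbit of $x_{v,e}$, taking at the tail point $g^ix_{v,e}$ the element $\lambda=v^\pm$ with sign $(-1)^i\varepsilon_v$. All values lie in $L_v$ and are independent of $e$. The map is monotone by the definition of a signed tail, and satisfies \eqref{eq:nest} as before. The inequality follows coordinatewise from $v^-<e<v^+$.
\end{proof}

\section{Classification of Unification Problems}\label{sect:class}

\subsection{Locally Finite Varieties}

We first exclude the infinitary type, and then bound the number of variables.

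\begin{lemma}\label{lem:finite}
Every $\mu$-set of unifiers of $S$ has at most $|\Delta|$ elements.
\end{lemma}
\begin{proof}
We may assume that its members are Boolean. Lemma~\ref{lem:outer}, applied to two empty edges, shows that any two members of $U_\delta$ have a common upper bound. Distinct members of a $\mu$-set have none.
\end{proof}

\begin{lemma}\label{lem:squeeze}
Let $X$ be a labelled space with sign map $\pi$, and let $h$ be a lift of $X$ into a Boolean unifier. Let $D$ be either the set $E$ of even points, or the set of tail points over an odd cycle $O$. Suppose that each $x\in D$ is assigned a point $\alpha(x)\leq^{\pi(x)}h(x)$ with the label of $x$, such that $g^i\alpha(x)=h(g^ix)$ whenever $g^ix\notin D$. Then there is a lift $h'$, equal to $h$ outside $D$, with $|h'(D)|$ bounded in terms of $|\alpha(D)|$ and $|h(E\setminus D)|$.
\end{lemma}
\begin{proof}
Put $\varphi(x)=h(x)_0$ for $x\notin D$. For negative $x\in D$, put
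\[
\varphi(x)=\bigvee\{\alpha(y)_i\mid y\in D,\ g^iy\leq x\}\vee\bigvee\{h(y)_0\mid y\notin D,\ y\leq x\},
\]
and define $\varphi$ dually on the positive points of $D$. Then $\varphi(x)\leq h(x)_0$ at negative points and $\varphi(x)\geq h(x)_0$ at positive points.

Let $x\leq x'$. If $x'$ is a negative point of $D$, or $x$ is a positive point of $D$, then $\varphi(x)\leq\varphi(x')$ by definition. Otherwise $\varphi(x)\leq h(x)_0\leq h(x')_0\leq\varphi(x')$. So $\varphi$ is monotone. The morphism $h'=\hat\varphi$ equals $h$ on the subspace $X\setminus D$, and lies between $\alpha$ and $h$ on $D$. Hence it is a lift. By Lemma~\ref{lem:sign}, only even points $y$ occur in the second join, which gives the bound.
\end{proof}

\begin{theorem}\label{th:bound}
Let $\V$ be any locally finite variety of Ockham algebras, and let $S$ be a solvable instance of $\textsc{Unif}(\V,\mathbf C)$. There is a number $n$, computable from $N$, $|C|$ and $|S|$, with the following property. If the Boolean unifiers in at most $n$ variables form a complete set, then $\type(S)\in\{1,\omega\}$. Otherwise $\type(S)=0$.
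\end{theorem}
\begin{proof}
A finite complete set contains a $\mu$-set. Conversely, suppose $\type(S)\neq0$. By Lemma~\ref{lem:finite}, there is a finite $\mu$-set $M$ of Boolean unifiers. Let $k$ bound the sizes of their domains. We show that any Boolean unifier $X\to S$ factors through one in a bounded number of variables. The bound will not depend on $k$.

\emph{The even points.} Let $E$ be the set of even points of $X$. Apply Lemma~\ref{lem:colour} to $E$, the sort of $x$ being the anchor formed by its profile and $\pi(x)$. Amalgamate copies of $X$ along the resulting hypergraph by Lemma~\ref{lem:outer}. Lift the amalgam into a member of $M$, and colour each vertex $v$ by the image of $a_v$. On some edge, colours depend only on sorts. This edge gives $h$ and $\alpha$ as in Lemma~\ref{lem:squeeze}, with $D=E$ and $|\alpha(E)|$ bounded. So $X$ has a lift $h$ into a Boolean unifier with $|h(E)|$ bounded.

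\emph{The points over an odd cycle $O$.} Consider the space $h(X)$ and its odd cycle $h(O)$. Its even points lie in $h(E)$. Let $H$ be generated by the coordinates of $h(E)\cup h(O)$. Then $|H|$ is bounded, so there are boundedly many sorts of signed tails. Repeat the previous argument on $h(X)$, using Lemma~\ref{lem:inner} and the signed tails $(x,\pi(x))$. Composing with $h$, we get a lift of $X$ under which the points over $O$ have a bounded image. Composition never enlarges an image, so we can treat all odd cycles in turn. Call the final lift $h\colon X\to F(L)$.

\emph{Identification of cycles.} Now let $H$ be generated by the coordinates of $h(E)$. Let $H_O$ be generated by $H$ and the coordinates of the images of the points over $O$. These algebras have bounded size. Call $O$ and $O'$ equivalent if some isomorphism $H_O\to H_{O'}$ fixes $H$ and induces a lift $F(H_O)\to F(H_{O'})$. There are boundedly many classes. For each $O$, choose such an isomorphism $\theta_O$ onto the algebra of a fixed representative of its class. Put $\varphi(x)=\theta_O(h(x)_0)$ for $x$ over $O$, and $\varphi(x)=h(x)_0$ for $x\in E$. Points over different odd cycles are incomparable, so $\varphi$ is monotone. Then $\hat\varphi$ is a lift, and the values of $\varphi$ generate a subalgebra of bounded size.
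\end{proof}

In particular, a $\mu$-set can be computed whenever one exists, and nullarity is semidecidable.

\subsection{Decidable Cases}

In this section we assume one of the following:
\begin{enumerate}
\item[$(a)$] $\V$ is a Berman variety;
\item[$(b)$] $\V\subseteq\OO_{p,q}$, where $q=0$, $p$ is odd, or $p$ is a power of $2$.
\end{enumerate}
If both hold, fix either. The three alternatives in $(b)$ imply, respectively, that there are no tail points, that there are no even points, and that all odd cycles are fixed points. So in case $(b)$ the hypothesis of Lemma~\ref{lem:inner} holds whenever signed tails exist.

Let $m$ be the computable number specified in the proof of Lemma~\ref{lem:suff}. A \emph{piece} $P$ is a member of $U_\delta$ in at most $m$ variables, with domain $X_P$. In case $(b)$, a piece may also come with one distinguished odd cycle $O$. Its signed tails are then those over $O$, with $H$ generated by the coordinates of $O$. There are finitely many pieces. The following construction plays the role of the unification cores of \cite{BC14}.

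\begin{definition}[Unification Core]
For $\delta\in\Delta$, the labelled space $Q_\delta$ is built from disjoint copies of the spaces $X_P$ as follows.
\begin{enumerate}
\item[$(i)$] For each anchor $(t,\varepsilon)$ whose profile occurs in a piece, add one copy of $A(t,\varepsilon)$, with generator $a$. Impose $a\leq^\varepsilon x$ for all points $x$ of profile $t$ in all pieces.
\item[$(ii)$] For each piece and each sort of its signed tails, add one copy of the corresponding orbit, with generator $a$, and identify its cycle with $O$. Impose $a\leq^\varepsilon x$ for all signed tails $(x,\varepsilon)$ of that sort in that piece.
\end{enumerate}
Take the least preorder that contains the given orders and these relations and is reversed by $g$, and identify equivalent points.
\end{definition}

The imposed relations join points with equal labels, and all orbits are images of $\V$-spaces. So $Q_\delta$ is a labelled space, and it is computable.

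\begin{lemma}\label{lem:nec}
If $M$ is a finite complete set of unifiers, then each $Q_\delta$ lifts into a member of $M$.
\end{lemma}
\begin{proof}
Let $k$ bound the sizes of the domains in $M$. For each piece $P$ with signed tails, apply Lemma~\ref{lem:colour} to the set of these, and then Lemma~\ref{lem:inner}. This gives a $\delta$-unifier with domain $G_P$ and lifts $j_e\colon X_P\to G_P$. For the other pieces, let $G_P=X_P$, with the identity as the only $j_e$.

Let $\Sigma_P$ consist of the triples $(e,x,\varepsilon)$ with $x\in X_P$ such that the profile of $x$ and $\varepsilon$ form an anchor. This anchor is the sort of the triple, and $j_e(x)$ is its associated point. Apply Lemma~\ref{lem:colour} to the sets $\Sigma_P$, amalgamate copies of the $G_P$ by Lemma~\ref{lem:outer}, and lift the amalgam into a member of $M$.

Colouring each vertex $v$ by the image of $a_v$, we find one copy of each $G_P$ such that, across these copies, colours depend only on anchors. This supplies the bounds $(i)$ for every $j_e(X_P)$ in the chosen copies. In each chosen copy of $G_P$, colour the vertices of its own hypergraph in the same way, and select an edge $e$ on which colours depend only on sorts. This supplies the bounds $(ii)$ for $j_e(X_P)$. Together these maps define a lift of $Q_\delta$.
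\end{proof}

\begin{lemma}\label{lem:suff}
If $Q_\delta$ lifts into a unifier $u$, then every member of $U_\delta$ is below $u$.
\end{lemma}
\begin{proof}
We may assume that $u$ is Boolean. Write $h_P$ for the given lift on $X_P$. Let $w\colon X=F(L)\to S$ belong to $U_\delta$. We use restrictions of $w$ to subalgebras, obtained by Remark~\ref{rem:small} from boundedly many points. We take $m$ large enough that all of these are isomorphic to pieces.

\medskip
\emph{Case $(a)$.} For $x\in X$, let $\alpha^\varepsilon(x)$ be the image of the generator for the profile of $x$ and the sign $\varepsilon$. Suppose that $g^iy\leq g^jy'$, that $(-1)^i\varepsilon=-$, and that $(-1)^j\varepsilon'=+$. A piece $P$ containing $y$ and $y'$ shows that
\begin{equation}\label{eq:pair}
\alpha^\varepsilon(y)_i\leq h_P(y)_i\leq h_P(y')_j\leq\alpha^{\varepsilon'}(y')_j.
\end{equation}
The map $\varphi(x)=\bigvee\{\alpha^\varepsilon(y)_i\mid g^iy\leq x,\ (-1)^i\varepsilon=-\}$ is monotone. By its definition and \eqref{eq:pair}, $\alpha^-(x)\leq\hat\varphi(x)\leq\alpha^+(x)$. So $\hat\varphi$ is a lift.

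\medskip
\emph{Case $(b)$.} Fix a sign map on $X$. The \emph{name} $[y]$ of an even point $y$ is the anchor formed by its profile and $\pi(y)$. The name of a tail point $y$ over an odd cycle $O$ consists of $O$ and the sort of $(y,\pi(y))$. A point on an odd cycle is its own name. With $i<2N$, put
\begin{align*}
B^-(x)&=\{([y],i)\mid g^iy\leq x,\ \pi(g^iy)=-\},\\
B^+(x)&=\{([y],i)\mid g^iy\geq x,\ \pi(g^iy)=+\}.
\end{align*}

The \emph{record} of an odd point $x$ consists of $[x]$ and the sets $B^\pm(g^jx)$, $j<2N$. If $x$ is over $O$, only names of even points and of points over $O$ occur in it. So there are boundedly many records over $O$. For each, choose one point $x^*$ with that record, and a witness $y$ for every member of every set $B^\pm(g^jx^*)$. By Remark~\ref{rem:small}, a piece $P_O$ with distinguished cycle $O$ contains these points and preserves their $H$-profiles.

For $\pi(y)\neq0$, let $\alpha(y)$ be the image of the generator that belongs to $[y]$, taken in $P_O$ if $y$ is over the odd cycle $O$. Let $\beta^-(x)$ be the join of the $\alpha(y)_i$ over $B^-(x)$, and $\beta^+(x)$ their meet over $B^+(x)$. For $x$ over $O$, put $r(x)=h_{P_O}(x^*)$, where $x^*$ has the record of $x$. Then $r(x)$ has the label of $x$, and the witnesses give
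\begin{equation}\label{eq:rep}
\beta^-(g^jx)\leq r(x)_j\leq\beta^+(g^jx).
\end{equation}
For even $x$, consider only the sets $B^{\pi(g^jx)}(g^jx)$. By Lemma~\ref{lem:sign}$(ii)$, these involve only names of even points. Take a piece $P$ containing $x$ and witnesses for them, and put $r(x)=h_P(x)$. The first inequality of \eqref{eq:rep} then holds when $g^jx$ is negative, and the second when it is positive.

Define $\varphi(x)$ as $\beta^-(x)$, $r(x)_0$, or $\beta^+(x)$ according as $\pi(x)$ is $-$, $0$, or $+$. To check monotonicity, let $x<x'$. The signs are not both $0$. If they are equal, use the definition of $B^\pm$. If one is $0$, use \eqref{eq:rep} at that point. Otherwise we need $\alpha(y)_i\leq\alpha(y')_j$ whenever a negative $g^iy$ lies below a positive $g^jy'$. If both points are even, argue as in \eqref{eq:pair}. If one of them, $z$, is odd, then $([y],i)\in B^-(z)$ and $([y'],j)\in B^+(z)$, and \eqref{eq:rep} applies at $z$.

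Finally, $\hat\varphi(x)=r(x)$ on odd cycles. For negative $x$ we have
\[
\alpha(x)_j\leq_j\varphi(g^jx)\leq_jr(x)_j\qquad(j<2N).
\]
If $g^jx$ is on an odd cycle, the three terms are equal. Otherwise use $([x],j)\in B^{\pi(g^jx)}(g^jx)$ and \eqref{eq:rep}. So $\alpha(x)\leq\hat\varphi(x)\leq r(x)$, and dually for positive $x$. Hence $\hat\varphi$ is a lift.
\end{proof}

\begin{theorem}\label{th:main}
Let $\V$ be a Berman variety, or any subvariety of $\OO_{p,q}$ where $q=0$, $p$ is odd, or $p$ is a power of $2$. Let $S$ be a solvable instance of $\textsc{Unif}(\V,\mathbf C)$, and let $Q$ be the disjoint union of its cores $Q_\delta$, $\delta\in\Delta$. Then:
\[
\type(S)=\begin{cases}
1,&\text{iff $Q$ is extendable;}\\
\omega,&\text{iff every $Q_\delta$ is extendable but $Q$ is not;}\\
0,&\text{otherwise.}
\end{cases}
\]
In particular, $\type(S)$ is computable from $\V$, $\mathbf C$ and $S$.
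\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:nec} and~\ref{lem:suff}, there is a finite complete set iff every $Q_\delta$ is extendable. By the same lemmas, there is a complete set with one element iff all $Q_\delta$ lift into a single unifier. Lemma~\ref{lem:finite} excludes the type $\infty$. The cores are computable, and extendability is decidable.
\end{proof}

The cores are very large, so for elementary problems over De Morgan and Kleene algebras the criteria of \cite{BC14} remain the practical test. We do not know whether the type is decidable in every locally finite variety of Ockham algebras. Our proof stops at the hypothesis of Lemma~\ref{lem:inner}, which can fail, for example, in subvarieties of $\OO_{6,1}$.

\subsection{Arbitrary Varieties}\label{sect:var}

In the last two sections unification is elementary. A variety is unitary if all its solvable problems are, and nullary if one of them is. We use Urquhart's theorem that every variety of Ockham algebras is generated by its finite members \cite{U81}. The nullary instance and the final counting argument below come from \cite{G97,BC14}.

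\begin{theorem}\label{th:var}
A nontrivial variety $\V$ of Ockham algebras is unitary if $\V\subseteq\OO_{p,0}$ for some odd $p$, and nullary otherwise.
\end{theorem}
\begin{proof}
In the first case, $\V$-spaces are antichains permuted by $g$. A solvable instance $S$ has a fixed point. Sending the complement of $S$ in $F(2^S)$ to that point is a retraction, so $\mathrm{id}_S$ is a most general unifier.

Now suppose that we are not in the first case. We claim that some $\V$-space is not a union of odd cycles. Assume otherwise. If the lengths of the cycles are bounded, Urquhart's theorem puts $\V$ in the first case. If they are unbounded, every identity of $\V$ holds in all Ockham algebras. Indeed, a failure at a prime filter depends on the membership of finitely many elements $f^i(x)$, and any such pattern occurs in the dual algebra of a long odd cycle. Then $K$ is a $\V$-space, a contradiction.

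So some orbit is an even cycle, or an odd cycle with one tail point. By Lemma~\ref{lem:sign}, it maps onto a two-point space $\{x,gx\}$ satisfying one of
\begin{equation}\label{eq:three}
g^2x=x\leq gx,\qquad x\geq gx=g^2x,\qquad x\leq gx=g^2x.
\end{equation}
Let $\mathcal W\subseteq\V$ be generated by its dual algebra.

Let $R$ be the poset $0<a,a'<b,b'<1$, and let $D$ be its lattice of upsets. Consider the problem given by the operation tables of $D$. Its unifiers are the bounded lattice homomorphisms from $D$ to finitely generated free algebras of $\V$. Two unifiers $\sigma,\tau$ are both instances of the unifier
\[
U\mapsto(\sigma(U)\wedge y)\vee(\tau(U)\wedge y')\vee(y\wedge y')\qquad(U\neq\emptyset,R),
\]
where $y,y'$ are new variables. So the type is $1$ or $0$.

Suppose there is a most general unifier, in $n$ variables. Any monotone map $t\colon T\to R$ from a finite lattice yields a unifier, because $T$ is an order retract of a power of $2$. Passing to $\mathcal W$ and dualizing, we obtain a monotone map $u\colon F(2^n)\to R$ such that, for each such $t$, some morphism $h\colon F(T)\to F(2^n)$ satisfies $u(h(y))=t(y_0)$.

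Let $Z\subseteq F(2^n)$ be the set of points satisfying the relevant condition in \eqref{eq:three}. Two points with an upper bound in $Z$ have a join in $Z$, given by joins in the even coordinates and meets in the odd ones. Map $s\in T$ to $(s,1,s,1,\dots)$, $(s,0,0,\dots)$, or $(s,1,1,\dots)$, respectively, and apply $h$. This gives a monotone map $k\colon T\to Z$ with $uk=t$.

Let $T$ have a bottom, a top, atoms $1,\dots,r$, and a coatom $ij$ above $i$ and $j$ for all $i<j$ of opposite parity. Let $t$ preserve the bounds and send $i,ij$ to $a,b$ for odd $i$, and to $a',b'$ for even $i$. For large $r$, there are odd $i<i'$ with $k(i)=k(i')$. Take an even $j$ between them. Then $k(i)\vee k(j)$ lies below $k(ij)$ and $k(ji')$. Its image under $u$ is above $a,a'$ and below $b,b'$, which is impossible.
\end{proof}

\subsection{Several Negations}

The classification does not extend to all finitely generated varieties of distributive lattices with dual endomorphisms. Let $T_3$ be the monoid of all self-maps of $\{1,2,3\}$. Let $\mathcal B$ be the variety of Boolean algebras with an action of $T_3$ by endomorphisms. It is generated by the power set of $T_3$, since the homomorphisms $a\mapsto\{m\mid ma\in U\}$, for ultrafilters $U$, separate points. As $T_3$ has three generators $m_1,m_2,m_3$, we may present $\mathcal B$ as a variety of bounded distributive lattices with the four dual endomorphisms $\neg,\neg m_1,\neg m_2,\neg m_3$.

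Finite members of $\mathcal B$ are dual to finite right $T_3$-sets, and projective ones to injective $T_3$-sets. For a finite nonempty set $D$, let $T_3$ act on $D^3$ by precomposition. Write $c_i$ for the constant maps. Morphisms $X\to D^3$ correspond to maps $\varphi$ from the fixed points of $X$ to $D$, via $x\mapsto(\varphi(xc_i))_i$. Hence $D^3$ is injective.

\begin{lemma}\label{lem:models}
Let $\Phi$ be a universal sentence in three variables, with equality and finitely many unary and binary relations. One can compute an instance over $\mathcal B$ whose preorder of unifiers is equivalent to the class of finite nonempty models of $\Phi$ under embeddability.
\end{lemma}
\begin{proof}
Let $S$ be the $T_3$-set of quantifier-free types of triples in models of $\Phi$. A finite model $D$ gives a unifier $u_D\colon D^3\to S$, and $u_D\leq u_{D'}$ iff $D$ embeds in $D'$.

Let $u\colon P\to S$ be any unifier. Let $D$ be the set of fixed points of $P$, and let $\nu\colon P\to D^3$ correspond to the identity of $D$. By injectivity of $P$, $\nu$ has a section $s$. We claim that $\nu(x)=\nu(y)$ implies $u(x)=u(y)$.

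It suffices to compare these types at two positions $i,j$. Let $\theta\in T_3$ send $1,2$ to $i$ and $3$ to $j$. Send each nonsurjective $m\in T_3$ to $y\theta m$ if $m$ misses $1$, and to $x\theta m$ otherwise. This map is equivariant, because $xc_i=yc_i$ and $xc_j=yc_j$. Extend it to $T_3$, and let $z$ be the image of the identity. In the type $u(z)$, positions $1$ and $2$ are equal. Positions $1,3$ carry the type of positions $i,j$ in $u(x)$, and positions $2,3$ carry their type in $u(y)$. The claim follows.

Thus $u=us\nu$, and $u$ is equivalent to $us\colon D^3\to S$. The latter defines a structure on $D$ in which the interpretation of equality is a congruence, since this can be checked on triples. The quotient $D'$ is a model of $\Phi$, and $us$ is equivalent to $u_{D'}$.
\end{proof}

\begin{theorem}\label{th:undec}
The finitely generated variety $\mathcal B$ has infinitary problems, and it is undecidable whether a solvable problem over $\mathcal B$ is nullary.
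\end{theorem}
\begin{proof}
It is undecidable whether a finite set $\Theta$ of Wang tiles can tile an $n\times n$ torus for some $n$ \cite{GK72}. Given $\Theta$, consider linear orders with a binary relation $\mathrm{Next}$ and unary relations $\mathrm{Min}$, $\mathrm{Max}$, $\mathrm{First}$, $\mathrm{Last}$. Each element has a colour in $\{0,w,1\}$, and each ordered pair has a value $\tau(a,b)\in\Theta\cup\{*\}$. Call $(a,a')$ \emph{linked} if $\mathrm{Next}(a,a')$ holds and both have colour $w$, or if $\mathrm{Last}(a)$, $\mathrm{First}(a')$ and $\tau(a,a')\neq*$. Let $\Phi$ say, in addition:
\begin{enumerate}
\item $\mathrm{Next}(a,a')$ implies that $a'$ is the immediate successor of $a$. Only the least element can be $\mathrm{Min}$, and only the greatest can be $\mathrm{Max}$.
\item If $\mathrm{Next}(a,a')$, the colours of $(a,a')$ are not $(0,1)$. If they are $(0,w)$, then $\mathrm{First}(a')$ and $\tau(a',a')\neq*$. If they are $(w,1)$, then $\mathrm{Last}(a)$.
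\item If $(a,a')$ is linked, then for every $b$ the values $\tau(a,b),\tau(a',b)$ are both $*$ or match horizontally, and $\tau(b,a),\tau(b,a')$ are both $*$ or match vertically.
\end{enumerate}
Three universal variables suffice. A \emph{gap} is a pair of consecutive elements not related by $\mathrm{Next}$. A finite model with a gap is not maximal, since we can insert an element there and give all new pairs the value $*$. A finite model with no gaps and with its ends marked $\mathrm{Min}$ and $\mathrm{Max}$ is maximal.

Suppose $\Theta$ tiles no torus. Take a two-element model with colours $0,1$, in this order, and a gap. A finite extension without gaps contains consecutive elements coloured $0,w,\dots,w,1$. By conditions 2 and 3, the block coloured $w$ is nonempty, $\tau$ avoids $*$ on it, and $\tau$ tiles a torus. This is impossible. So the model has no maximal finite extension, and the instance of Lemma~\ref{lem:models} is nullary.

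Suppose $\Theta$ tiles an $n\times n$ torus. Fill each gap of a finite model with a $\mathrm{Next}$-chain coloured $0,w^n,1$, joined by $\mathrm{Next}$ to its two neighbours. Mark the ends of the block $w^n$ by $\mathrm{First}$ and $\mathrm{Last}$, and put the tiling on it. If necessary, attach by $\mathrm{Next}$ a new $\mathrm{Min}$ of colour $1$ and a new $\mathrm{Max}$ of colour $0$. Give all other new pairs the value $*$. The result is a maximal model. Thus every finite model lies in a maximal one. Since there are arbitrarily large finite models, the instance is infinitary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B77} J.~Berman. Distributive lattices with an additional unary operation. \emph{Aequationes Math.}, 16:165--171, 1977.

\bibitem{BC14} S.~Bova and L.~Cabrer. Unification and projectivity in De Morgan and Kleene algebras. \emph{Order}, 31:159--187, 2014. arXiv:1401.3576.

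\bibitem{C16} L.~Cabrer. Unification on subvarieties of pseudocomplemented distributive lattices. \emph{Notre Dame J. Formal Logic}, 57, 2016. arXiv:1501.06142.

\bibitem{DKW22} W.~Dzik, S.~Kost, and P.~Wojtylak. Unification types and union splittings in intermediate logics. arXiv:2205.10644, 2022.

\bibitem{EH66} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Math. Acad. Sci. Hungar.}, 17:61--99, 1966.

\bibitem{FV98} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.}, 28:57--104, 1998.

\bibitem{G97} S.~Ghilardi. Unification through projectivity. \emph{J. Logic Comput.}, 7(6):733--752, 1997.

\bibitem{Go81} M.~S. Goldberg. Distributive Ockham algebras: free algebras and injectivity. \emph{Bull. Austral. Math. Soc.}, 24:161--203, 1981.

\bibitem{GK72} Yu.~Sh. Gurevich and I.~O. Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Math. J.}, 13:319--321, 1972.

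\bibitem{NR89} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Chromatically optimal rigid graphs. \emph{J. Combin. Theory Ser. B}, 46:133--141, 1989.

\bibitem{N91} W.~Nutt. The unification hierarchy is undecidable. \emph{J. Automated Reasoning}, 7:369--381, 1991.

\bibitem{U79} A.~Urquhart. Distributive lattices with a dual homomorphic operation. \emph{Studia Logica}, 38:201--209, 1979.

\bibitem{U81} A.~Urquhart. Distributive lattices with a dual homomorphic operation. II. \emph{Studia Logica}, 40:391--404, 1981.

\end{thebibliography}

\end{document}
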